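\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title{Cancelling $2\pi i$ from relations between pure periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

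\begin{abstract}
It is an open question whether $2\pi i$ is a zero divisor in the algebra of
effective formal periods. We study it for periods of smooth projective
varieties. First, we describe all effective formal relations between such
periods in terms of algebraic correspondences. Second, we give a necessary and
sufficient geometric condition for $2\pi i$ to be cancellable from them. It
holds under the Lefschetz standard conjecture, and it holds for the periods of
any variety whose powers satisfy the Hodge conjecture. Finally, we prove a
converse: granted the Lefschetz standard conjecture in degrees at most $m$,
cancellation in degree $m$ is equivalent to the algebraicity of motivated
maps on $H_m$. Thus the Kontsevich--Zagier conjecture and the Lefschetz standard
conjecture in degree $2$ together imply the Hodge conjecture and Grothendieck's
period conjecture in codimension $2$ for abelian varieties over $\Qbar$.
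\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed subfield of $\C$. Unless stated otherwise, a
\emph{variety} is a smooth projective $k$-scheme, possibly with components of
different dimensions. We write $H_m(Y)$ and $H^m(Y)$ for the singular homology and
cohomology of $Y(\C)$ with rational coefficients, and $H^m_\dR(Y)$ for algebraic
de Rham cohomology. Integration identifies $H^m_\dR(Y)\otimes_k\C$ with
$\Hom(H_m(Y),\C)$. A \emph{correspondence of degree $r$} from $Y$ to $Y'$ is an
element $u$ of $\bigoplus_j\CH_{\dim Y_j+r}(Y_j\times Y')_\Q$, where the $Y_j$ are the
components of $Y$. It induces maps $u_*:H_m(Y)\to H_{m+2r}(Y')$ and
$u^*:H^{m+2r}_\dR(Y')\to H^m_\dR(Y)$ with
$\int_{u_*\gamma}\omega=(2\pi i)^r\int_\gamma u^*\omega$. If no degree is mentioned, it is
zero. For \emph{motivated} correspondences we refer to Andr\'e \cite{Andre}.

The algebra $\cP^\eff$ of \emph{effective formal periods}
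\cite{Kontsevich}, \cite[Chapter 13]{HMS} is spanned over $k$ by symbols
$\langle X,D,\omega,\gamma\rangle$. Here $X$ is a separated reduced $k$-scheme of finite
type, $D\subseteq X$ is closed, $\omega\in H^n_\dR(X,D)$ and $\gamma\in H_n(X,D)$. The
relations are bilinearity, functoriality for maps of pairs (change of variables),
and compatibility with the boundary maps of triples (Stokes' formula). The product
comes from products of pairs. Let $c$ be the de Rham class of a point of $\PP^1$,
and put $\varpi=\langle\PP^1,\emptyset,c,[\PP^1]\rangle$. This is the formal $2\pi i$. For
$k=\Qbar$, the cohomological form of the conjecture of Kontsevich and Zagier
\cite{KZ} asserts that the integration map $\cP^\eff\to\C$ is injective.

The theory of motives describes the localization $\cP=\cP^\eff[\varpi^{-1}]$, whose
spectrum is a torsor under Nori's motivic Galois group. It is not known whether
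$\cP^\eff\to\cP$ is injective, nor whether effective Nori motives form a full
subcategory of Nori motives; see \cite[Chapters 9 and 13]{HMS} and \cite{Ayoub}.
So an identity of motivic origin is in general only known to follow from the rules
of calculus after it has been multiplied by a power of $\pi$. For linear relations
between one-dimensional periods over $\Qbar$ the difficulty does not arise, by the
theorem of Huber and W\"ustholz \cite{HW}.

We consider \emph{pure} periods, in all degrees. Let $\cP_m\subseteq\cP^\eff$ be the span
of the symbols $\langle Y,\omega,\gamma\rangle:=\langle Y,\emptyset,\omega,\gamma\rangle$ with $Y$ a
variety and $\gamma\in H_m(Y)$. By taking disjoint unions, every element of $\cP_m$ is a
single symbol. The sum $\cP^\pure=\sum_m\cP_m$ is a subalgebra containing $\varpi$. We say
that \emph{cancellation holds} on a subspace of $\cP^\eff$ if this subspace injects
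into $\cP$.

The results below do not settle the general question. They say nothing about mixed
periods, and they give cancellation on the whole of $\cP^\pure$ only under the
Lefschetz standard conjecture. Theorems \ref{T:relations} and \ref{T:criterion} are
unconditional.
\medskip

\noindent\textbf{0.1.} Call a subspace $K\subseteq H_m(Y)$ \emph{effective} if there are
varieties $S$ and $T$ and correspondences $a:Y\to T$ and $b:S\to T$ such that
\[K=\{x\in H_m(Y)\mid a_*x\in b_*H_m(S)\}.\]
Our first result, proved in Section \ref{S:relations}, determines $\cP^\pure$.

\begin{maintheorem}\label{T:relations}
The sum $\cP^\pure=\sum_m\cP_m$ is direct. A symbol $\langle Y,\omega,\gamma\rangle$ vanishes in
$\cP^\eff$ if and only if $\gamma$ lies in an effective subspace on which $\omega$ vanishes.
\end{maintheorem}

A derivation of a relation between pure periods may pass through open or singular
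varieties and use Stokes' formula. The theorem replaces any such derivation with two
correspondences between smooth projective varieties. The first step of the proof is
formal. It is a form of Herzog's criterion for the vanishing of a tensor
\cite{Herzog}, and is close to the descriptions of formal relations by exact sequences
in \cite{HW} and \cite{Hormann}. The second step uses Bondarko's weight structure
\cite{Bondarko}.
\medskip

\noindent\textbf{0.2.} Call a subspace of $H_m(Y)$ \emph{algebraic}, respectively
\emph{motivated}, if it is the image of a projector of $H_m(Y)$ induced by a
correspondence, respectively by a motivated correspondence. Algebraic subspaces are
effective. Effective subspaces are motivated, by Andr\'e's semi-simplicity theorem
\cite[Th\'eor\`eme 0.4]{Andre}.

\begin{maintheorem}\label{T:criterion}
Cancellation holds on $\cP_m$ if and only if, for every variety $Y$, every motivated
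subspace of $H_m(Y)$ is effective.
\end{maintheorem}

\begin{maintheorem}\label{T:cancel}
Let $X$ be a variety such that all motivated classes on the powers of $X$ are algebraic.
Then cancellation holds on the subalgebra $\cP_X\subseteq\cP^\pure$ generated by the symbols
$\langle X,\omega,\gamma\rangle$. If the Lefschetz standard conjecture holds over $k$, then
cancellation holds on $\cP^\pure$.
\end{maintheorem}

Both theorems are proved in Section \ref{S:cancel}. We deduce in Corollary \ref{C:MT}
that, if the powers of $X$ satisfy the Hodge conjecture, the Kontsevich--Zagier
conjecture for $\cP_X$ is equivalent to Grothendieck's prediction for the transcendence
degree. After inverting $\varpi$, the relation between formal periods and motivated
classes is known from Arapura's comparison of pure Nori motives with Andr\'e's motives
\cite{Arapura}, \cite[Chapter 10]{HMS}. The point here is that $\varpi$ is not inverted.
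\medskip

\noindent\textbf{0.3.} Let $B(\le m)$ be the following statement. For every connected
variety $X$ of dimension $n$, every ample class $L$ and every $j\le\min(m,n)$, the
inverse of $L^{n-j}:H^j(X)\to H^{2n-j}(X)$ is induced by an algebraic cycle. The cases
$j\le1$ are classical \cite{Kleiman}. Call a linear map $\varphi:H_m(Y)\to H_m(Y')$
\emph{de Rham} if its transpose sends $H^m_\dR(Y')$ into $H^m_\dR(Y)$.

\begin{maintheorem}\label{T:converse}
Assume $B(\le m)$.
\begin{enumerate}
\item Cancellation holds on $\cP_m$ if and only if every map $H_m(Y)\to H_m(Y')$ induced by
a motivated correspondence is induced by a correspondence. In that case the Hodge
conjecture holds in codimension $m$ for all abelian varieties over $k$.
\item Let $k=\Qbar$ and assume that $\cP_m\to\C$ is injective. Then every de Rham map
$H_m(Y)\to H_m(Y')$ is induced by a correspondence. For every abelian variety $A$, each
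class $\xi\in H^{2m}(A)$ with $(2\pi i)^m\xi\in H^{2m}_\dR(A)$ is algebraic.
\end{enumerate}
\end{maintheorem}

The last assertion is Grothendieck's period conjecture in codimension $m$, in the sense
of Bost and Charles \cite{BC}. Andr\'e \cite{Andre} deduces the Hodge conjecture for
abelian varieties from the Lefschetz standard conjecture. For classes of codimension $m$,
his argument uses it in degree $2m$. Theorem \ref{T:converse}, which is proved in
Section \ref{S:converse}, shows that degrees up to $m$ suffice if $2\pi i$ can be
cancelled.

\section{Formal relations and correspondences\\
Proof of Theorem \ref{T:relations}}\label{S:relations}

\subsection{Relations given by correspondences}

\begin{lemma}\label{L:corr}
Let $u:Y\to Y'$ be a correspondence, let $\gamma\in H_m(Y)$ and let $\omega\in H^m_\dR(Y')$.
Then $\langle Y',\omega,u_*\gamma\rangle=\langle Y,u^*\omega,\gamma\rangle$ in $\cP^\eff$.
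\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. Every correspondence is rationally equivalent to a
finite one \cite[Theorem 7.1]{FV}. So we may assume that $u$ is the class of an integral
subscheme $V\subseteq Y\times Y'$ which is finite and surjective over $Y$, say of degree $d$.

Let $p:Z\to Y$ be the normalization of $Y$ in a Galois closure of $k(V)/k(Y)$, with group
$G$. The $d$ maps $Z\to V$ over $Y$ give morphisms $q_1,\dots,q_d:Z\to Y'$. Since $Y=Z/G$,
there is a unique $G$-invariant class $\zeta\in H_m(Z)$ with $p_*\zeta=\gamma$. The action of
the finite correspondence $u$ is given by
\[u_*\gamma=\sum_j q_{j*}\zeta,\qquad p^*u^*\omega=\sum_j q_j^*\omega.\]
Functoriality of symbols now gives
\[\langle Y,u^*\omega,\gamma\rangle=\langle Z,\emptyset,p^*u^*\omega,\zeta\rangle
=\sum_j\langle Z,\emptyset,q_j^*\omega,\zeta\rangle=\langle Y',\omega,u_*\gamma\rangle.\qedhere\]
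\end{proof}

\subsection{From a relation to a morphism of mixed motives}

Let $\cT$ be Voevodsky's category of effective geometric motives over $k$ with rational
coefficients \cite{Voevodsky}. We use the realization functor of Huber \cite{Huber}. It
attaches to $M\in\cT$ mixed Hodge structures $H_n(M)$ and $k$-vector spaces $H^n_\dR(M)$,
which are dual over $\C$. Triangles give long exact sequences. For the motive $M(X,D)$ of
a pair these are the usual groups.

\begin{lemma}\label{L:cone}
Let $\gamma_m\in H_m(Y_m)$ and $\omega_m\in H^m_\dR(Y_m)$ be given for finitely many $m$, and
assume that $\sum_m\langle Y_m,\omega_m,\gamma_m\rangle=0$ in $\cP^\eff$. Then there are an object
$C\in\cT$, a class $\eta\in H^0_\dR(C)$ and morphisms $f_m:M(Y_m)[-m]\to C$ such that
$f_m^*\eta=\omega_m$ and $f_{m*}\gamma_m=0$ for all $m$.
\end{lemma}

\begin{proof}
Let $Q$ be the tensor product over $\cT$ of the contravariant functor $H^0_\dR$ and the
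covariant functor $H_0$. Thus $Q$ is the quotient of
$\bigoplus_N H^0_\dR(N)\otimes_\Q H_0(N)$ by the relations
$g^*\omega\otimes\gamma=\omega\otimes g_*\gamma$, for $g$ a morphism of $\cT$. Maps of pairs and
boundary maps of triples are induced by morphisms between the objects $M(X,D)[-n]$.
Hence $\langle X,D,\omega,\gamma\rangle\mapsto\omega\otimes\gamma$ defines a linear map
$\cP^\eff\to Q$. Put $M=\bigoplus_m M(Y_m)[-m]$, $\gamma=(\gamma_m)$ and $\omega=(\omega_m)$. Then
$\omega\otimes\gamma=0$ in $Q$.

Choose a presentation of the functor $H_0$ by representable functors
\[\bigoplus_j\Hom(N_j,-)\longrightarrow\Hom(M,-)\oplus\bigoplus_l\Hom(M_l,-)
\longrightarrow H_0\longrightarrow0\]
in which $\mathrm{id}_M$ is sent to $\gamma$. Tensoring with $H^0_\dR$ gives an exact sequence
\[\bigoplus_jH^0_\dR(N_j)\longrightarrow H^0_\dR(M)\oplus\bigoplus_lH^0_\dR(M_l)
\longrightarrow Q\longrightarrow0.\]
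The element $(\omega,0)$ of the middle term therefore comes from the left term, and only
finitely many $j$ and $l$ are involved. Let $N$ and $M'$ be the direct sums of the
corresponding objects. We obtain morphisms $g:M\to N$ and $g':M'\to N$ and a class
$\eta'\in H^0_\dR(N)$ with
\[g_*\gamma\in\im g'_*,\qquad g^*\eta'=\omega,\qquad g'^*\eta'=0.\]

Let $C$ be a cone of $g'$ and let $f=(f_m):M\to N\to C$ be the composite. The class $\eta'$
comes from a class $\eta$ on $C$. We have $f^*\eta=\omega$ and $\sum_mf_{m*}\gamma_m=0$. The images
of the maps $f_{m*}$ are sub-Hodge structures of $H_0(C)$, pure of the distinct weights $-m$.
Their sum is thus direct, and each $f_{m*}\gamma_m$ is zero.
\end{proof}

\subsection{Weight truncation}

The category $\cT$ carries a weight structure whose heart is the category of effective
Chow motives \cite[\S\S6.5--6.6]{Bondarko}. We index it homologically. So $\cT_{\ge i}$,
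respectively $\cT_{\le i}$, is generated under extensions and direct summands by the objects
$M(Z)[j]$ with $Z$ a variety and $j\ge i$, respectively $j\le i$. We have
$\Hom(\cT_{\le i},\cT_{\ge i+1})=0$, and every $C$ fits in a triangle $A\to C\to B$ with
$A\in\cT_{\le i}$ and $B\in\cT_{\ge i+1}$. The group $H_m(M(Z)[j])=H_{m-j}(Z)$ is pure of weight
$j-m$. Therefore $H_m$ has weights $\ge i-m$ on $\cT_{\ge i}$ and weights $\le i-m$ on
$\cT_{\le i}$.

\begin{proposition}\label{P:weights}
Let $Y$ be a variety and let $f:M(Y)\to C$ be a morphism of $\cT$. Then the kernel of
$f_*:H_m(Y)\to H_m(C)$ is effective.
\end{proposition}

\begin{proof}
Choose a triangle $A\to C\to B$ with $A\in\cT_{\le-1}$ and $B\in\cT_{\ge0}$. The kernel of
$H_m(C)\to H_m(B)$ has weights $<-m$, so it meets the image of $H_m(Y)$ trivially. We may
therefore replace $C$ with $B$.

Next choose a triangle $T\to B\to B'$ with $T\in\cT_{\le0}$ and $B'\in\cT_{\ge1}$. The object
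$T$ is an extension of $B$ by $B'[-1]$, so it also lies in $\cT_{\ge0}$ and is an effective
Chow motive. Since $\Hom(M(Y),B')=0$, the morphism $f$ lifts to $a:M(Y)\to T$. In the same
way there is a triangle $S\to B'[-1]\to B''$ with $S$ an effective Chow motive and
$B''\in\cT_{\ge1}$. Let $b$ be the composite $S\to B'[-1]\to T$.

The kernel $I$ of $H_m(T)\to H_m(B)$ is the image of $H_m(B'[-1])$. Hence $I/\im b_*$ is a
subquotient of $H_m(B'')$, which has weights $>-m$. It is also a subquotient of $H_m(T)$,
which is pure of weight $-m$. Thus $I=\im b_*$ and $\Ker f_*=a_*^{-1}(\im b_*)$. Finally,
$S$ and $T$ are direct summands of motives of varieties. We may replace them with these
varieties, by composing $a$ and $b$ with the inclusion of $T$ and $b$ with the projection
onto $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:relations}]
Suppose that $\gamma$ lies in $K=a_*^{-1}(\im b_*)$ and that $\omega$ vanishes on $K$. The
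annihilator of $K$ in $H^m_\dR(Y)\otimes_k\C$ is $a^*(\Ker b^*)\otimes_k\C$. So $\omega=a^*\eta$
for some $\eta\in H^m_\dR(T)$ with $b^*\eta=0$. Write $a_*\gamma=b_*\sigma$. By
Lemma \ref{L:corr},
\[\langle Y,\omega,\gamma\rangle=\langle T,\eta,a_*\gamma\rangle=\langle S,b^*\eta,\sigma\rangle=0.\]

Conversely, let $\sum_m\langle Y_m,\omega_m,\gamma_m\rangle=0$, and take $f_m$ as in
Lemma \ref{L:cone}. The kernel of $f_{m*}$ on $H_m(Y_m)$ contains $\gamma_m$ and is annihilated
by $\omega_m$. It is effective by Proposition \ref{P:weights}. By the first paragraph each
term of the sum vanishes. This proves both assertions.
\end{proof}

Call a subspace $K\subseteq H_m(Y)$ \emph{de Rham} if its annihilator in
$H^m_\dR(Y)\otimes_k\C$ is spanned by its annihilator $K^\perp$ in $H^m_\dR(Y)$. Motivated
subspaces are de Rham, and so are graphs of de Rham maps.

\begin{corollary}\label{C:subspace}
A de Rham subspace $K\subseteq H_m(Y)$ is effective if and only if
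$\langle Y,\omega,\gamma\rangle=0$ in $\cP^\eff$ for all $\gamma\in K$ and all $\omega\in K^\perp$.
\end{corollary}

\begin{proof}
Necessity is part of Theorem \ref{T:relations}. For sufficiency, we first check that
effective subspaces are stable under intersections and sums. Let $K_1$ and $K_2$ be given by
$a_j:Y\to T_j$ and $b_j:S_j\to T_j$. Then $K_1\cap K_2$ is given by $(a_1,a_2)$ and
$b_1\oplus b_2$. The sum $K_1+K_2$ is given by $T=Y\sqcup T_1\sqcup T_2$,
$S=Y\sqcup Y\sqcup S_1\sqcup S_2$ and
\[a(x)=(x,0,0),\qquad b(x_1,x_2,s_1,s_2)=(x_1+x_2,\ a_1x_1-b_1s_1,\ a_2x_2-b_2s_2).\]

Now let $(\gamma_j)$ and $(\omega_l)$ be bases of $K$ and $K^\perp$. Theorem \ref{T:relations}
gives effective subspaces $K_{jl}$ containing $\gamma_j$ and annihilated by $\omega_l$. Then
$\gamma_j\in\bigcap_lK_{jl}\subseteq K$, so that $K=\sum_j\bigcap_lK_{jl}$.
\end{proof}

\section{Motivated subspaces and cancellation\\
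Proof of Theorems \ref{T:criterion} and \ref{T:cancel}}\label{S:cancel}

\subsection{Relations up to a power of $2\pi i$}

Proposition \ref{P:local} below can be extracted from Arapura's theorem. We give a direct
proof.

\begin{lemma}\label{L:kunneth}
Let $\gamma\in H_m(Y)$, $\xi\in H_n(W)$, $\omega\in H^{m'}_\dR(Y)$ and $\eta\in H^{n'}_\dR(W)$, where
$m+n=m'+n'$ and $m\ne m'$. Then $\langle Y\times W,\omega\times\eta,\gamma\times\xi\rangle=0$.
\end{lemma}

\begin{proof}
By symmetry we may assume $m'>m$. By Jouanolou's device and the Lefschetz theorem for
general affine hyperplane sections, $\gamma$ comes from a smooth affine scheme $Y_0\to Y$ of
dimension at most $m$. The pull-back of $\omega$ to $Y_0$ is zero, and we conclude by
functoriality for $Y_0\times W\to Y\times W$.
\end{proof}

\begin{lemma}\label{L:motivated}
Let $u:Y\to Y'$ be a motivated correspondence of degree $r$. Then, for $\gamma\in H_m(Y)$ and
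$\omega\in H^{m+2r}_\dR(Y')$,
\begin{equation}\label{E:mot}
\langle Y',\omega,u_*\gamma\rangle=\varpi^r\langle Y,u^*\omega,\gamma\rangle\quad\text{in }\cP.
\end{equation}
\end{lemma}

\begin{proof}
First let $u$ be algebraic, and put $R=(\PP^1)^{|r|}$. Let $c_R$ be the de Rham class of a
point of $R$. If $r\ge0$, the product of $u$ with a point of $R$ is a correspondence
$\tilde u:Y\times R\to Y'$ of degree zero, with $\tilde u_*(\gamma\times[R])=u_*\gamma$ and
$\tilde u^*\omega=u^*\omega\times c_R$. If $r<0$, the product of $u$ with $R$ is a correspondence
$\tilde u:Y\to Y'\times R$ of degree zero, with $\tilde u_*\gamma=u_*\gamma\times[R]$ and
$\tilde u^*(\omega\times c_R)=u^*\omega$. In both cases \eqref{E:mot} follows from
Lemma \ref{L:corr}.

Formula \eqref{E:mot} is stable under composition. If it holds for a map that is bijective
in a given degree, it holds for the inverse of that map. Thus it holds for the Lefschetz
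involution $*$ of a polarized variety $W$. In particular it holds for a class
$\xi=*\beta\in H_{2s}(W)$ with $\beta$ algebraic, seen as a motivated correspondence of degree $s$
from a point to $W$. This says that $\langle W,\eta,\xi\rangle=\varpi^s\,\xi^*\eta$ for all
$\eta\in H^{2s}_\dR(W)$.

By the definition of motivated classes, $u$ is a sum of motivated correspondences of the
form $\gamma\mapsto v_*(\gamma\times\xi)$, with $\xi$ as above and $v:Y\times W\to Y'$ algebraic of
degree $r-s$. We may assume that there is a single term. Let $\sum_j\omega_j\times\eta_j$ be the
K\"unneth component of $v^*\omega$ in $H^m_\dR(Y)\otimes H^{2s}_\dR(W)$. Using
Lemma \ref{L:kunneth}, we get
\[\langle Y',\omega,u_*\gamma\rangle
=\varpi^{r-s}\sum_j\langle Y,\omega_j,\gamma\rangle\langle W,\eta_j,\xi\rangle
=\varpi^r\Big\langle Y,\sum_j(\xi^*\eta_j)\,\omega_j,\gamma\Big\rangle.\]
The class in the last symbol is $u^*\omega$.
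\end{proof}

\begin{proposition}\label{P:local}
A symbol $\langle Y,\omega,\gamma\rangle$ vanishes in $\cP$ if and only if $\gamma$ lies in a
motivated subspace on which $\omega$ vanishes.
\end{proposition}

\begin{proof}
Let $e$ be a motivated projector onto such a subspace. Then $e_*\gamma=\gamma$ and $e^*\omega=0$,
so the symbol vanishes in $\cP$ by Lemma \ref{L:motivated}.

Conversely, assume that $\varpi^r\langle Y,\omega,\gamma\rangle=0$ in $\cP^\eff$, and put
$R=(\PP^1)^r$. Theorem \ref{T:relations} gives an effective subspace
$K'\subseteq H_{m+2r}(Y\times R)$ which contains $\gamma\times[R]$ and is annihilated by
$\omega\times c_R$. The subspace $\{x\in H_m(Y)\mid x\times[R]\in K'\}$ contains $\gamma$ and is
annihilated by $\omega$. It is motivated because Andr\'e's category is abelian semi-simple.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
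If motivated subspaces of $H_m$ are effective, then Theorem \ref{T:relations} and
Proposition \ref{P:local} show that $\cP_m$ injects into $\cP$. Conversely, assume that it
does, and let $K\subseteq H_m(Y)$ be motivated. The symbols $\langle Y,\omega,\gamma\rangle$ with
$\gamma\in K$ and $\omega\in K^\perp$ vanish in $\cP$, hence in $\cP^\eff$. So $K$ is effective by
Corollary \ref{C:subspace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cancel}]
By Theorem \ref{T:relations} the algebra $\cP^\pure$ is graded, with $\varpi$ in degree $2$,
and $\cP_X$ is a graded subalgebra. So it is enough to consider a homogeneous element of
$\cP_X$ which vanishes in $\cP$. It is a symbol $\langle Y,\omega,\gamma\rangle$ with $Y$ a disjoint
union of powers of $X$. The motivated subspace provided by Proposition \ref{P:local} is
algebraic by hypothesis, hence effective, and the symbol vanishes in $\cP^\eff$. Under the
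Lefschetz standard conjecture all motivated classes are algebraic, and the same argument
applies to every $Y$.
\end{proof}

\subsection{Application to the period conjecture}

\begin{corollary}\label{C:MT}
Let $X$ be a variety of positive dimension over $\Qbar$ whose powers satisfy the Hodge
conjecture, and let $G$ be the Mumford--Tate group of $H^*(X)$. Then $\cP_X$ is an integral
domain. The map $\cP_X\to\C$ is injective if and only if the periods of $X$ generate a field
of transcendence degree $\dim G$.
\end{corollary}

\begin{proof}
The algebra $\cP_X$ contains $\varpi$, by Lemma \ref{L:corr} applied to a curve in $X$. The
spectrum of $\cP_X[\varpi^{-1}]$ is a torsor under the motivic Galois group of $X$
\cite[Chapter 13]{HMS}. This group contains the reductive group $G$ and fixes all algebraic
classes, so it equals $G$ by the Hodge conjecture. Since $G$ is connected,
$\cP_X[\varpi^{-1}]$ is a finitely generated domain of dimension $\dim G$. A homomorphism from
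such a domain to $\C$ is injective exactly when its image has transcendence degree $\dim G$.
By Theorem \ref{T:cancel}, $\cP_X$ is a subring of $\cP_X[\varpi^{-1}]$, and both assertions
follow.
\end{proof}

\begin{remark}
The hypothesis holds for products of elliptic curves. For a single elliptic curve with
complex multiplication, the transcendence degree is $2=\dim G$ by Chudnovsky's theorem
\cite{Chudnovsky}, so that $\cP_X\to\C$ is injective. The recent preprint \cite{OAI} gives a
proof of the Hodge conjecture for all abelian varieties with complex multiplication. Granting
it, Corollary \ref{C:MT} applies to these as well. No other statement of this paper depends
on \cite{OAI}.
\end{remark}

\section{From cancellation to algebraic cycles\\
Proof of Theorem \ref{T:converse}}\label{S:converse}

Call a map $H_m(Y)\to H_m(Y')$ \emph{algebraic} if it is induced by a correspondence. No
condition is imposed on the action of this correspondence in other degrees. The next lemma is
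the classical positivity argument \cite{Kleiman}, \cite{Andre}, carried out in a single degree.

\begin{lemma}\label{L:adjoint}
Assume $B(\le m)$, and let $u:H_m(Y)\to H_m(Y')$ be algebraic. Then $\Ker u$ and $\im u$ are
algebraic subspaces. If $u$ is surjective, it has an algebraic right inverse. Consequently,
every effective subspace of $H_m(Y)$ is algebraic.
\end{lemma}

\begin{proof}
Let $X$ be connected of dimension $n$, with an ample class $L$. For $j\le\min(m,n)$, the map
\[(L^{n-j+2})^{-1}\circ L^{n-j+1}:H^j(X)\longrightarrow H^{j-2}(X)\]
is induced by a cycle. It is a left inverse of $L$, and its kernel is the primitive part
$P^j$. By induction on $j$, the involution $s$ of $H^j(X)$ which acts as $(-1)^r$ on
$L^rP^{j-2r}$ is induced by a cycle.

Identify $H_m(X)$ with $H^{2n-m}(X)$, and define $\psi_X:H^m(X)\to H_m(X)$ by
\[\psi_X=\pm L^{n-m}\circ s\quad\text{if }m\le n,\qquad
\psi_X=\pm s\circ(L^{m-n})^{-1}\quad\text{if }n<m\le2n.\]
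By the Hodge--Riemann relations, the sign can be chosen so that $\psi_X$ is a polarization.
Both $\psi_X$ and its inverse are induced by cycles. For a disconnected variety we take the
direct sum over the components.

The adjoint $u^\dagger=\psi_Y\circ{}^tu\circ\psi_{Y'}^{-1}$ is then algebraic. As $u$ is a morphism
of Hodge structures, $u^\dagger$ is also its adjoint for the positive definite Hodge metrics.
Hence $u^\dagger u$ and $uu^\dagger$ are semi-simple, with $\Ker u^\dagger u=\Ker u$ and
$\im uu^\dagger=\im u$. The orthogonal projectors onto $\Ker u$ and $\im u$ are therefore
polynomials with rational coefficients in $u^\dagger u$ and in $uu^\dagger$. If $u$ is surjective,
$(uu^\dagger)^{-1}$ is a polynomial in $uu^\dagger$, and $u^\dagger(uu^\dagger)^{-1}$ is an algebraic
right inverse.

Finally, let $e$ be an algebraic projector onto $\im b_*$. Then $a_*^{-1}(\im b_*)$ is the kernel
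of the algebraic map $(1-e)\circ a_*$.
\end{proof}

\begin{lemma}\label{L:graph}
Assume $B(\le m)$. A linear map $\varphi:H_m(Y)\to H_m(Y')$ whose graph is an effective subspace of
$H_m(Y\sqcup Y')$ is algebraic.
\end{lemma}

\begin{proof}
By Lemma \ref{L:adjoint} there is an algebraic projector $e$ onto the graph. Let $p$ and $p'$ be
the two projections of $H_m(Y)\oplus H_m(Y')$. The map $p\circ e$ is surjective, so it has an
algebraic right inverse $\sigma$. Then $\varphi=p'\circ e\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
If motivated maps on $H_m$ are algebraic, then motivated subspaces are algebraic, and
cancellation holds on $\cP_m$ by Theorem \ref{T:criterion}. Conversely, assume cancellation on
$\cP_m$. The graph of a motivated map is a motivated subspace. It is effective by
Theorem \ref{T:criterion}, and the map is algebraic by Lemma \ref{L:graph}.

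Next assume that $k=\Qbar$ and that $\cP_m\to\C$ is injective. Let $K$ be the graph of a de Rham
map. For $\gamma\in K$ and $\omega\in K^\perp$ we have $\int_\gamma\omega=0$, so the corresponding symbol
vanishes in $\cP^\eff$. Thus $K$ is effective by Corollary \ref{C:subspace}, and the map is
algebraic by Lemma \ref{L:graph}.

It remains to treat abelian varieties. Let $\xi\in H^{2m}(A)$, let $\mu:A\times A\to A$ be the
addition, and let $\xi'\in H^m(A)\otimes H^m(A)$ be the K\"unneth component of $\mu^*\xi$. Regard
$\xi'$ as a map $H_m(A)\to H^m(A)$, and put $\varphi=\psi_A\circ\xi'$, with $\psi_A$ as in the proof of
Lemma \ref{L:adjoint}. If $\xi$ is a Hodge class, then it is motivated
\cite[Th\'eor\`eme 0.6.2]{Andre}, and so is $\varphi$. If $(2\pi i)^m\xi\in H^{2m}_\dR(A)$, then $\varphi$
is de Rham.

Under the hypotheses of (1) and (2) respectively, $\varphi$ is therefore algebraic. It follows
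that $\xi'=\psi_A^{-1}\circ\varphi$ is a K\"unneth component of an algebraic class on $A\times A$. The
K\"unneth projectors of $A$ are algebraic \cite{Kleiman}, so $\xi'$ is algebraic. Since
$H^*(A)=\bigwedge^*H^1(A)$, the restriction of $\xi'$ to the diagonal is $\binom{2m}{m}\xi$. Hence
$\xi$ is algebraic.
\end{proof}

\begin{remark}
The hypothesis $B(\le m)$ serves to pass from effective subspaces to algebraic ones, and we do
not know how to remove it. For example, the vanishing homology of a smooth hyperplane section
$Y\subset X$ is effective, being the kernel of $H_m(Y)\to H_m(X)$ with $m=\dim Y$. It is not known to
be algebraic in general.
\end{remark}

\end{document}
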